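\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The critical spin-1/2 XXZ chain and planar six-vertex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

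\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ryan's theorem on the spin-$\tfrac12$ XXZ chain. For $\Delta\in[-1,\tfrac12]$ the periodic ground states converge to an extremal state with polynomially decaying correlations. For $\Delta\in[-1,0]$ the same state is the limit of open and seeded chains at low temperature, it is mixing in space and Euclidean time, and its correlations decay slowly along every ray.

All the convergence statements come from one estimate. After the edges carrying a quantum observable are deleted from an Ashkin--Teller graph, its expectation is a ratio of two classical averages, and the influence of the boundary on these is bounded by a single magnetisation. This magnetisation is a ground state expectation of the open chain, so it can be estimated in the isotropic six-vertex model. We therefore need no delocalisation theorem in continuous time and no new crossing estimates. We also obtain a rate of convergence, and purity of the limit.
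\end{abstract}

\tableofcontents

\section{Introduction and results}

We study the low temperature states of the spin-$\tfrac12$ chain with Hamiltonian
\[
H_\Lambda=\sum_{\{j,j+1\}\subset\Lambda}H_j,\qquad
H_j=-\big[S^{(1)}_jS^{(1)}_{j+1}+S^{(2)}_jS^{(2)}_{j+1}+\Delta S^{(3)}_jS^{(3)}_{j+1}\big].
\]
Here $\Lambda$ is the interval $\Lambda_L=\{-L+1,\dots,L\}$ or the ring $\TT_L$ on the same sites. We write $X,Y,Z$ for the Pauli matrices $2S^{(1)},2S^{(2)},2S^{(3)}$.

For $\Delta\in[-1,1)$ one expects a single infinite volume ground state, with power law correlations. At $\Delta=0$, uniqueness is due to Araki and Matsui \cite{AM} and the power law to McCoy \cite{McCoy}. At $\Delta=-1$, polynomial bounds follow from work of Duminil-Copin, Li and Manolescu \cite{DLM}. Dorlas and Samsonov \cite{DS} and Kozlowski \cite{Koz} obtained convergence of the periodic ground states from the Bethe ansatz.

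The closest work to ours is that of Ryan \cite{Ryan}, who proved Theorem \ref{thm:main} below, starting from the delocalisation of the six-vertex height function \cite{GL}. His proof has three large components: an analysis of height functions around defects, a Russo--Seymour--Welsh theory for an Ashkin--Teller random cluster model, and a delocalisation theorem in continuous time, followed by a second analysis of defects. Our purpose is to prove the theorem without any of them.

\subsection{Results for the Heisenberg XXZ chain}

Let $\langle\cdot\rangle_{\beta,\Lambda}$ be the Gibbs state. The state seeded by a vector $\Psi$ is
\[
\langle A\rangle^\Psi_{\beta,\Lambda}
=\frac{\langle\Psi|e^{-\beta H_\Lambda/2}Ae^{-\beta H_\Lambda/2}|\Psi\rangle}{\langle\Psi|e^{-\beta H_\Lambda}|\Psi\rangle}.
\]
Let $\Psi_L^\bullet$ (resp.\ $\Psi_L^\circ$) be the tensor product of the dimers $|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$ over the bonds $\{j,j+1\}$ of $\TT_L$ with $j$ odd (resp.\ even). Let $\Psi_L$ be the one which does not use the bond $\{L,-L+1\}$. Write $A(t)=e^{-tH_\Lambda}Ae^{tH_\Lambda}$, also for the infinite volume limit of this operator, and $\vartheta_x$ for the shift by $x$.

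\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\Delta\in[-1,\tfrac12]$. For $*=\bullet,\circ$ the limits
\[
\om=\lim_{L\to\infty}\lim_{\beta\to\infty}\langle\cdot\rangle_{\beta,\TT_L}
=\lim_{L\to\infty}\lim_{\beta\to\infty}\langle\cdot\rangle^{\Psi^*_L}_{\beta,\TT_L}
\]
exist and agree. The ground state $\om$ is translation invariant, mixing and pure, hence extremal. There are $C_1,C_2,\alpha_1,\alpha_2>0$ such that for $x\ne0$,
\begin{equation}\label{eq:poly}
C_1|x|^{-\alpha_1}\le\om\big(S^{(1)}_0S^{(1)}_x\big)\le C_2|x|^{-\alpha_2},
\qquad
\big|\om\big(S^{(3)}_0S^{(3)}_x\big)\big|\le\om\big(S^{(1)}_0S^{(1)}_x\big).
\end{equation}
\item Let $\Delta\in[-1,0]$. The states $\langle\cdot\rangle^{\Psi^*_L}_{\beta,\TT_L}$, $\langle\cdot\rangle_{\beta,\Lambda_L}$ and $\langle\cdot\rangle^{\Psi_L}_{\beta,\Lambda_L}$ converge to $\om$ as $\min(\beta,L)\to\infty$. These limits, and those of Part 1, hold on all products $\prod_kA_k(t_k)$ with $A_k$ local. The state $\om$ is $\ZZ\times\RR$ invariant, and for local $A,B$,
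\begin{equation}\label{eq:mixing}
\om\big(A\cdot\vartheta_xB(t)\big)\to\om(A)\om(B)\qquad\text{as }\|(x,t)\|\to\infty .
\end{equation}
In particular $\om(S^{(1)}_0S^{(1)}_x(t))\to0$. For $i=1,2$, all $(x_0,t_0)\in\ZZ\times\RR$ and all $\eps\ge0$,
\begin{equation}\label{eq:sum}
\sum_{n\ge1}n\cdot\om\big(S^{(i)}_0S^{(i)}_{nx_0}(nt_0)\big)^{1-\eps}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Some conventions are in order. In \eqref{eq:mixing} and \eqref{eq:sum} the product is time-ordered, so it suffices to treat non-negative times. The joint limit in Part 2 covers both iterated limits, read with $\limsup$ and $\liminf$ if the inner limit does not exist. The range $i=1,2$ in \eqref{eq:sum} is the one treated in \cite{Ryan}; the statement fails for $i=3$, since at $\Delta=0$ that correlation vanishes at even distances.

The theorem is slightly stronger than the one proved in \cite{Ryan}, where $\eps>0$ and extremality is obtained in the form of mixing. Section \ref{sec:pure} is needed only to pass from mixing to purity.

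\subsubsection{Proof ideas}

The ground states, and the three families in Part 2, are limits of six-vertex models on \emph{planar} graphs. Each of these is dual to an Ashkin--Teller model, in which a quantum observable occupies finitely many edges with signed weights. We delete those edges. What remains is a positive, monotone model, and the observable is a ratio of two of its local averages. Griffiths' inequality bounds the denominator from below and shows that the deletion costs only a constant. The result is Proposition \ref{prop:compare}: the effect of the boundary on the observable is at most a constant times a magnetisation.

This magnetisation is the expectation of a string $X_{-n+1}\cdots X_x$. In a tall strip it depends only on the ground state of the open chain, which is the same for continuous time and for the isotropic six-vertex model. This is why nothing about delocalisation has to be proved in continuous time. The lower bounds come from comparing spin correlations with the logarithmic growth of the height variance.

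Our input is Theorem \ref{thm:input}, the quantitative delocalisation of the classical isotropic six-vertex model, due to Duminil-Copin, Karrila, Manolescu and Oulamara \cite{DKMO}. Their proof uses a Bethe ansatz estimate of the free energy; Glazman and Lammers \cite{GL} later derived logarithmic delocalisation without it. Otherwise we use only textbook facts, such as the inequalities of Griffiths and Holley \cite{FV,Grimmett}, and uniqueness of the ground state on a finite ring.

Several of our tools are known, and we reprove them in the form we need. The commutation relations are those of Sutherland \cite{Suth} and Sklyanin \cite{Skl}. The loop expansion is from \cite{CS,Uel,Ryan}, and the Ashkin--Teller duality from \cite{Weg,Lis,GP}. Lemma \ref{lem:mono} is a version of the monotonicity found in \cite{GL}. Bounding $\langle X_0X_x\rangle$ by an Ashkin--Teller two-point function is an idea of \cite{Ryan}. Cutting the lattice to represent a density matrix is familiar from exactly solved models \cite{JM}. The use of height fluctuations to exclude fast decay goes back to \cite{AN}, and spectral measures of height increments are central in \cite{DKLM}. Section \ref{sec:pure} uses the square root of a classical measure as a trial state, in the spirit of \cite{Matsui}.

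\subsection{Organisation of the paper}
Section \ref{sec:networks} introduces networks and Section \ref{sec:AT} proves the comparison estimate. Part 1 of Theorem \ref{thm:main} is proved in Sections \ref{sec:conv} and \ref{sec:poly}, and Part 2 in Section \ref{sec:time}. Positive constants $C,c_0,\alpha$ may depend on $\Delta$ and change from line to line.

\section{Six-vertex networks and the XXZ chain}\label{sec:networks}

\subsection{Definitions and existing results}

A \emph{network} is a finite connected 4-regular plane graph, with faces coloured alternately black and white. An orientation with two incoming arrows at each vertex is the gradient of a height function $h$ on the faces, which we take to be even on black faces. A vertex $v$ has weight $a_v$ if its two white faces have different heights, $b_v$ if its two black faces do, and $c_v$ otherwise. The network is \emph{good} if at every vertex
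\begin{equation}\label{eq:good}
0<a_v,b_v\le c_v\le a_v+b_v .
\end{equation}
A vertex is \emph{isotropic} if $a=b=1$ and $c=\sqrt{2-2\Delta}$. These weights satisfy \eqref{eq:good} for $\Delta\in[-1,\tfrac12]$, which we assume throughout.

Sites of the chain will label a row of vertical edges. To insert a $2\times2$ matrix on such an edge, cut the edge and multiply the weight by the matrix entry indexed by the two arrows. For a product $O$ of Pauli matrices on distinct edges (a \emph{string}), $\langle O\rangle_\cN$ is the partition function of $\cN$ with $O$ inserted, divided by that without. A string is \emph{even} if the product of its factors, as $2\times2$ matrices, is a scalar. An even string on consecutive sites is, up to a phase, a product of \emph{gates} $X_jX_{j+1}$ and $Z_jZ_{j+1}$.

Index the faces of the square lattice by $\ZZ^2$, with $(0,0)$ black, and let site $x$ be the edge between $(x-1,0)$ and $(x,0)$. For even $n,M$ let $B_{n,M}$ be the rectangle of faces $[-n,n]\times[-M,M]$ with isotropic vertices, and let $B_n=B_{n,n}$. Merging all its black boundary faces gives the \emph{flat} network $B^+_{n,M}$. In terms of heights, $h=0$ on the black boundary faces.

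For a finite connected set of vertices of the square lattice, let $D$ be the set of faces with a corner in the set, and $\partial D$ those which also have a corner outside it. Write $\PP^\zeta_D$ for the isotropic model with admissible boundary heights $\zeta$ on $\partial D$.

\begin{theorem}[{\cite[Theorem 1.4 and Corollary 1.5]{DKMO}}]\label{thm:input}
Let $c\in[1,2]$ and $|\zeta|\le1$.
\begin{enumerate}
\item If $n$ is large and $D$ contains $(-2n,2n)^2$, then with $\PP^\zeta_D$-probability at least $c_0$ this square contains a circuit of edge-adjacent faces with $h\ge3$ surrounding $(-n,n)^2$.
\item If $x\in D$ is at distance $d\ge1$ from $\partial D$, then $c_0\log d-4\le\operatorname{Var}^\zeta_Dh(x)\le C\log d+4$.
\end{enumerate}
\end{theorem}

We also have $|\EE^\zeta_Dh(x)|\le1$, by monotonicity in the boundary heights \cite[Section 2.2]{DKMO} applied to $-2-\zeta\le\zeta\le2-\zeta$.

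\subsection{Ground states and transfer matrices}

By Perron--Frobenius, $H_{\TT_L}$ and $H_{\Lambda_n}$ have unique positive normalised ground states $\psi_L$ and $\varphi_n$ in the sector $\sum_xZ_x=0$. Moreover $\psi_L$ is the unique ground state of $H_{\TT_L}$ on the whole space \cite{LM,AL}. The dimer vectors lie in this sector and have non-negative entries. So as $\beta\to\infty$, the three states on $\TT_L$ in Theorem \ref{thm:main} converge to $\psi_L$, and $\langle\cdot\rangle^{\Psi_n}_{\beta,\Lambda_n}$ converges to $\varphi_n$.

Let $\cyl_{L,M}$ be the isotropic cylinder of circumference $2L$, with $M$ rows on each side of the sites, closed at both ends by joining edges in pairs as in $\Psi^\bullet_L$. It is drawn on a sphere, so it is a good network.

\begin{lemma}\label{lem:transfer}
$\langle\psi_L|O|\psi_L\rangle=\lim_M\langle O\rangle_{\cyl_{L,M}}$, and for even $n$, $\langle\varphi_n|O|\varphi_n\rangle=\lim_M\langle O\rangle_{B^+_{n,M}}$.
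\end{lemma}

\begin{proof}
Index matrices by the horizontal arrows $\pm1$. An isotropic vertex at site $j$ is the matrix $R_j$, where
\[
R_j=\begin{pmatrix}1&cS_j^-\\cS_j^+&1\end{pmatrix},\qquad R'_j=\begin{pmatrix}Z_j&0\\0&-Z_j\end{pmatrix}.
\]
We have $[-4H_j,S_j^-S^+_{j+1}]=Z_j-Z_{j+1}$ and $[-4H_j,S^\pm_j+S^\pm_{j+1}]=\mp c^2(S_j^\pm Z_{j+1}+Z_jS^\pm_{j+1})$. Comparing entries,
\[
[-4H_j,R_jR_{j+1}]=c^2(R'_jR_{j+1}-R_jR'_{j+1}).
\]
Summed over $j$, this telescopes. Hence $H_{\TT_L}$ commutes with $\operatorname{tr}\prod_jR_j$, the transfer matrix of the cylinder.

The flat network has seed $\Psi_n$ and two-row transfer matrix $\sum_{p,q}(\prod_jR_j)_{p,q}(\prod_jR_j)_{-p,-q}$. In its commutator with $H_{\Lambda_n}$ only the two ends survive. The left end contains the factor
\[
\sum_p\big(R'_{p,r}R_{-p,r'}+R_{p,r}R'_{-p,r'}\big)=rZR_{-r,r'}+r'R_{-r',r}Z .
\]
This is zero for $r'=-r$ because $R$ has diagonal entries $1$, and for $r'=r$ because $Z$ anticommutes with $S^\pm$. The right end vanishes in the same way.

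Both transfer matrices preserve the sector and are non-negative. Their entries are positive on the diagonal and between configurations differing by an adjacent swap, so they are primitive. By commutation, $\psi_L$ (resp.\ $\varphi_n$) is a positive left and right eigenvector. It is therefore the Perron vector.
\end{proof}

Up to a constant factor, $e^{-\eps H_j}$ is a vertex with $c=\cosh(\eps/2)$ and $\{a,b\}=\{e^{\eps\Delta/2},\sinh(\eps/2)\}$. For $\Delta\in[-1,0]$ these weights satisfy \eqref{eq:good}. By Trotter's formula, each of the three families in Part 2 of Theorem \ref{thm:main} is then a limit of good networks as $\eps\to0$. These \emph{Trotter networks} are drawn on a sphere, an annulus and a disc respectively, so they are planar.

\subsection{Spin correlations and loops}

At each vertex, pair the four edges around the black corners, around the white corners, or straight across. Give these pairings the weights $\frac{b+c-a}2$, $\frac{a+c-b}2$ and $\frac{a+b-c}2$. The weight of an arrow configuration at the vertex is the total weight of the pairings along which the arrows flow consistently. Summing over arrows gives a measure $\PP$ on pairings, with an extra factor $2$ per loop. Write $e\lr e'$ if two edges lie on the same loop.

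\begin{lemma}\label{lem:loops}
In a good network the following hold.
\begin{enumerate}
\item $\langle X_eX_{e'}\rangle=\PP[e\lr e']\ge|\langle Z_eZ_{e'}\rangle|$.
\item If $O_1,O_2$ are strings on disjoint sets of edges $I_1,I_2$, and $O_1$ is not even, then
\[
|\langle O_1O_2\rangle|\le\sum_{e\in I_1,\,e'\in I_2}\langle X_eX_{e'}\rangle .
\]
In particular $\langle O_1\rangle=0$.
\item If $e,e'$ meet at an isotropic vertex, then $\PP[e_0\lr e]\le5\,\PP[e_0\lr e']$ for every edge $e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the pairings, each loop contributes the normalised trace of the Pauli matrices along it, with a sign $-1$ for each $Z$ traversed downwards. This has modulus at most $1$, and vanishes unless the product is a scalar. Part 1 follows. If no loop meets both $I_1$ and $I_2$, a non-zero contribution forces $O_1$ to be even, which gives Part 2.

For Part 3, suppose $e_0\lr e$ but $e_0\not\lr e'$. Then the two strands at the common vertex lie on different loops. Switching to a different non-crossing pairing merges them. This multiplies the weight by at least $\frac12$, since $c/2\ge1-c/2$, and the map is at most two-to-one.
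\end{proof}

\section{The Ashkin--Teller representation}\label{sec:AT}

The goal of this section is Proposition \ref{prop:compare}.

\subsection{The duality}

Let $G$ be the graph on the black faces of a network, with one edge through each vertex of the network, and let $G^*$ be its dual. Give an arrow the sign $+$ if it has a black face on its left, and $-$ otherwise. Consider a vertex with an even number of incoming arrows. Put $\eta=1$ if the two signs at a black corner differ, and $\eta=0$ otherwise; both black corners give the same value. Define $\eta^*$ in the same way from the white corners.

The vertex weight is a function $w(\eta,\eta^*)$, with $w(0,0)=c$, $w(1,0)=a$, $w(0,1)=b$ and $w(1,1)=0$. A gate, or the identity on two adjacent sites, can be inserted as an additional vertex. Its weight is again a function of $(\eta,\eta^*)$, with values in $\{0,\pm1\}$.

The sign changes an even number of times around each face. By planarity this is the only constraint. So arrow configurations map two-to-one onto pairs of even subgraphs $\eta\subset G$, $\eta^*\subset G^*$. Write $\eta^*$ as the set of domain walls of spins $\sigma=\pm1$ on $G$. Impose that $\eta$ is even by averaging $\prod_{xy\in\eta}\tau_x\tau_y$ over spins $\tau=\pm1$. This gives
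\begin{equation}\label{eq:AT}
\cZ\propto\sum_{\sigma,\tau}\prod_{e=xy}W_e(\sigma_x\sigma_y,\tau_x\tau_y),\qquad
W\big((-1)^k,t\big)=w(0,k)+t\,w(1,k),
\end{equation}
with a constant that depends only on $G$. For an ordinary vertex,
\begin{equation}\label{eq:W}
W(s,t)=(c+at)\mathbf 1_{s=1}+b\mathbf 1_{s=-1}=\tfrac12\big[(c+b)+(c-b)s+at+ast\big].
\end{equation}
The identity has $W=\frac12(1+s)(1+t)$ when inserted across a black face, which it splits in two. It has $W=1$ when inserted across a white face. The gate $X_jX_{j+1}$ across a white face has $W=t$.

For \emph{any} finite graph $G$ with edge weights satisfying \eqref{eq:good}, let $\mu_G$ be the probability measure given by \eqref{eq:AT} and \eqref{eq:W}. The coefficients in \eqref{eq:W} are non-negative. So every monomial in $\sigma,\tau$ has non-negative expectation; this is Griffiths' first inequality.

Given $\sigma$, the spins $\tau$ form a ferromagnetic Ising model on the edges where $\sigma$ agrees. Let $\xi$ be its FK representation, in which an edge where both spins agree is open with probability $2a/(c+a)$. Given $(\sigma,\xi)$, the spins $\tau$ are independent and uniform on the clusters. Write $\xi^\pm$ for the open edges on which $\sigma=\pm1$, and $x\lr y$ for connection in $\xi$.

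In a network one can also sample $(\sigma,\xi)$ from the heights. Put $\sigma=\pm(-1)^{h/2}$, open every $a$-vertex, and open each $c$-vertex with probability $a/c$. The two laws agree because $\xi$ has $2^{|\xi|+k(\xi)-|V(G)|}$ even subgraphs, where $k(\xi)$ counts clusters.

\begin{lemma}\label{lem:order}
In a good network, let $u,u'$ be the black faces adjacent to the edges $e,e'$. Then $\langle X_eX_{e'}\rangle\le\mu_G[\tau_u\tau_{u'}]=\mu_G[u\lr u']$.
\end{lemma}

\begin{proof}
Inserting $X$ changes the sign in the middle of an edge. So $\eta$ now has sources $u,u'$, and $\eta^*$ has sources at the two adjacent white faces. In \eqref{eq:AT} this inserts $\tau_u\tau_{u'}$ and replaces $s$ by $-s$ along a dual path. Expand the product using \eqref{eq:W}. Without the replacement every term is non-negative, and the replacement only changes signs.
\end{proof}

\subsection{Stochastic domination}

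For a set $\Gamma$ of vertices of $G$, let $G_\Gamma$ be obtained by merging all other vertices into a single vertex $\partial$. Define
\[
\mu^+_\Gamma=\mu_{G_\Gamma}[\,\cdot\mid\sigma_\partial=1],\qquad
m_\Gamma(x)=\mu_{G_\Gamma}[\tau_x\tau_\partial]=\mu^+_\Gamma[x\lr\partial].
\]
We order configurations by the triple $(\sigma,\xi^+,-\xi^-)$.

\begin{lemma}\label{lem:mono}
Condition $\mu_G$ on $\sigma$ outside $\Gamma$ and on $\xi$ on the edges not touching $\Gamma$. The remaining part of $(\sigma,\xi)$ is stochastically dominated by $\mu^+_\Gamma$.
\end{lemma}

\begin{proof}
For a set $F$ of edges, let $K(F)$ be the average of $\prod_{xy\in F}(1+\frac ac\tau_x\tau_y)$ over spins $\tau$ which respect the connections outside $\Gamma$. Adding an edge $xy$ multiplies $K$ by $1+\frac ac\langle\tau_x\tau_y\rangle_F$, where the expectation is in the corresponding Ising model. By Griffiths' inequalities, this factor is at least $1$ and increases with $F$ and with the outside connections.

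The weight of $\sigma$ is proportional to $K(F^+)K(F^-)\prod_{\sigma_x\ne\sigma_y}(b/c)$. Here $F^\pm$ is the set of edges touching $\Gamma$ with $\sigma=\pm1$ at both ends. Since $b\le c$, the odds of $\sigma_x=1$ given the other spins increase with those spins. They also increase when the outside is made positive and merged. Holley's inequality gives the domination for $\sigma$.

Given $\sigma$, the sets $\xi^\pm$ are independent FK-Ising configurations on $F^\pm$. These increase with the edge set and with the outside connections, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:TV}
For $S\subset\Gamma$, the laws of $(\sigma,\tau)|_S$ under $\mu_G$ and $\mu^+_\Gamma$ are within $|S|\sum_{x\in S}m_\Gamma(x)$ in total variation.
\end{lemma}

\begin{proof}
Couple the two measures monotonically. For $x,y\in S$, the variable $\chi_{xy}=\sigma_x\mathbf 1_{x\lr y}$ is increasing and integer valued. By symmetry it has mean zero under $\mu_G$. So its two values differ with probability at most
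\[
\mu^+_\Gamma[\chi_{xy}]=\mu^+_\Gamma[\sigma_x\tau_x\tau_y]=\mu_{G_\Gamma}[\tau'_x\tau'_\partial\,\tau_y\tau_\partial],\qquad\text{where }\tau'=\sigma\tau .
\]
In the variables $(\tau,\tau')$, an edge has weight $c+a$, $b$ or $c-a$ according as none, one or both of the spins disagree. This is symmetric in $\tau$ and $\tau'$. Since $c+a\ge b\ge c-a$, the spins $\tau'$ are ferromagnetic given $\tau$. The conditional mean of $\tau'_x\tau'_\partial$ is thus non-negative, and the display is at most $\mu_{G_\Gamma}[\tau'_x\tau'_\partial]=m_\Gamma(x)$.

If all the $\chi_{xy}$ agree, including those with $x=y$, then so do $\sigma|_S$ and the partitions of $S$ into clusters. We may then choose the same $\tau|_S$.
\end{proof}

\subsection{Quantum observables}

Let $O$ be a product of $k$ gates inserted in a good network $\cN$. Let $\Gamma$ be a set of black faces containing the set $S_O$ of black faces which these gates touch. Write $\langle O\rangle_\Gamma$ for the expectation computed by \eqref{eq:AT} after the black faces outside $\Gamma$ have been merged.

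\begin{proposition}\label{prop:compare}
There is a constant $C_k$, depending only on $k$, such that
\[
|\langle O\rangle_\cN-\langle O\rangle_\Gamma|\le C_k\max_{x\in S_O}m_\Gamma(x).
\]
\end{proposition}

\begin{proof}
Insert the gates as $k$ new edges of the black graph, keeping in $\Gamma$ the pieces of any face that they split. Let $G'$ be the graph with these $k$ edges deleted, and let $S$ be the set of their endpoints. All the weights of $G'$ satisfy \eqref{eq:good}. Let $f_O$ be the product of the weights $W$ of the gates, and let $f_1$ be the same product with every gate replaced by the identity. By \eqref{eq:AT},
\[
\langle O\rangle_\cN=\frac{\mu_{G'}[f_O]}{\mu_{G'}[f_1]},\qquad
\langle O\rangle_\Gamma=\frac{\mu_{G'_\Gamma}[f_O]}{\mu_{G'_\Gamma}[f_1]}.
\]
The functions $f_O,f_1$ depend only on the spins in $S$, are bounded by $2^k$, and are invariant under $\sigma\mapsto-\sigma$. Moreover $f_1$ is a polynomial with non-negative coefficients and constant term at least $2^{-k}$. By Griffiths' first inequality both denominators are at least $2^{-k}$. For the same reason, for $x\in S$,
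\[
m_\Gamma(x)=\frac{\mu_{G'_\Gamma}[\tau_x\tau_\partial f_1]}{\mu_{G'_\Gamma}[f_1]}\ge4^{-k}\mu_{G'_\Gamma}[\tau_x\tau_\partial],
\]
where on the left $x$ stands for the face it came from. Now apply Lemma \ref{lem:TV} to $G'$.
\end{proof}

The proposition also gives mixing. Suppose that $\Gamma_1,\Gamma_2$ are disjoint, that no edge joins them, and that $S_{O_i}\subset\Gamma_i$. For $\Gamma=\Gamma_1\cup\Gamma_2$, the graph $G_\Gamma$ consists of two graphs glued at $\partial$. So $\langle O_1O_2\rangle_\Gamma=\langle O_1\rangle_{\Gamma_1}\langle O_2\rangle_{\Gamma_2}$, and
\begin{equation}\label{eq:two}
\big|\langle O_1O_2\rangle_\cN-\langle O_1\rangle_{\Gamma_1}\langle O_2\rangle_{\Gamma_2}\big|
\le C_k\max_{i=1,2}\max_{x\in S_{O_i}}m_{\Gamma_i}(x),
\end{equation}
where $k$ is the total number of gates.

\section{Convergence of the XXZ model in the range $\Delta\in[-1,1/2]$}\label{sec:conv}

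In this section we prove Part 1 of Theorem \ref{thm:main}, apart from \eqref{eq:poly}. The convergence comes with a rate.

\begin{proposition}\label{prop:conv}
There is a state $\om$ such that $|\langle O\rangle_\cN-\om(O)|\le C_On^{-\alpha}$ for every string $O$ on the sites, all large $n$, and every good network $\cN$ containing $B_n$.
\end{proposition}

\subsection{Circuits}

We first transfer Theorem \ref{thm:input} to general networks.

\begin{lemma}\label{lem:circuits}
In a good network containing $B_M$, with probability at least $1-C(N/M)^\alpha$ there is a circuit of $\xi^-$ in $B_M\setminus B_N$ surrounding $B_N$.
\end{lemma}

\begin{proof}
Let $n$ be large, and consider $B_{8n}^+$ with $\sigma=(-1)^{h/2}$. Condition on the white boundary heights and apply Part 1 of Theorem \ref{thm:input}. With probability at least $c_0$, a circuit of faces with $h\ge3$ surrounds $B_n$. On this event, every path of diagonally adjacent white faces from the boundary to $B_n$ makes a step from height $1$ to height $3$. The black edge crossed by such a step is open and has height $2$, so it lies in $\xi^-$. By planar duality, a circuit of $\xi^-$ surrounds $B_n$.

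This last event is decreasing. By Lemma \ref{lem:mono} it has probability at least $c_0$ in our network, whatever the configuration outside $B_{8n}$. Multiply over the scales $n=8^jN$.
\end{proof}

A path in $\xi^+$ cannot cross a circuit of $\xi^-$, and the two signs are symmetric. So if $u$ is the centre of a copy of $B_M$ and $u'$ is not in its interior, then
\begin{equation}\label{eq:arm}
\mu_G[u\lr u']\le CM^{-\alpha}.
\end{equation}

At an open vertex the two black heights agree, and the weight is $a$ whatever the white heights are. An open circuit therefore cuts the network in two. Let $\gamma$ be the outermost open circuit in $B_M\setminus B_N$ surrounding $B_N$. Given $\gamma$ and the arrows outside it, the inside is a six-vertex model with constant height on $\gamma$. In other words, its component containing $B_N$ is itself a good network. We call this the \emph{Markov property}.

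\begin{lemma}\label{lem:var}
Let $x,y$ be faces at distance $R\ge2$. In every good network containing a sufficiently large isotropic box around them,
\[
c_0\log R-C\le\EE\big[(h(x)-h(y))^2\big]\le C\log R .
\]
\end{lemma}

\begin{proof}
Centre the boxes at a black face equal or adjacent to $x$. Given $\gamma$, let $D$ be the domain defined by the component of vertices inside $\gamma$ which contains those of $B_N$. Each face of $\partial D$ has a corner on $\gamma$. Its height is thus within $1$ of $h(\gamma)$, and Theorem \ref{thm:input} applies once we condition on $\partial D$.

For the upper bound take $N=2R$ and $M$ of order $R^K$, with $K$ a large constant. If $\gamma$ exists, then $h(x)-h(\gamma)$ and $h(y)-h(\gamma)$ have conditional second moments at most $C\log M$. The complementary event contributes at most $CR^2(N/M)^\alpha\le C$.

For the lower bound take $N\approx\sqrt R$ and $M\approx R/4$. For large $R$ the circuit exists with probability at least $\frac12$, and $y$ lies outside it. The conditional variance of $h(x)$ is then at least $c_0\log N-4$.
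\end{proof}

\subsection{Proof of convergence}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
If $O$ is not even, its expectation vanishes by Lemma \ref{lem:loops}. If $O$ is even, apply Proposition \ref{prop:compare} with $\Gamma$ the interior black faces of $B_n$. Then $\langle O\rangle_\Gamma=\langle O\rangle_{B^+_n}$, and \eqref{eq:arm} gives
\[
|\langle O\rangle_\cN-\langle O\rangle_{B_n^+}|\le C_On^{-\alpha}.
\]
Taking $\cN=B^+_{n'}$ with $n'>n$ shows that $\langle O\rangle_{B_n^+}$ is Cauchy. Call its limit $\om(O)$. By Lemma \ref{lem:transfer}, $\om$ is the limit of the states $\psi_L$, so it is a state.
\end{proof}

This proves the convergence in Part 1 of the theorem. As the limit of the $\psi_L$, the state $\om$ is a ground state, and is invariant under translations and under rotations about the third axis.

It is also mixing: $\om(O_1\cdot\vartheta_xO_2)\to\om(O_1)\om(O_2)$ as $|x|\to\infty$. For even strings, apply \eqref{eq:two} in the cylinder, with a large box around each string. If one of the strings is not even, use Part 2 of Lemma \ref{lem:loops}, Lemma \ref{lem:order} and \eqref{eq:arm}.

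\subsection{Proof of purity}\label{sec:pure}

Let $\Om$ be the GNS vector of $\om$ and let $U$ be the unitary implementing the shift. By mixing, $\Om$ is the only eigenvector of $U$. Let $\mu$ be the law of $(Z_x)_{x\in\ZZ}$, and identify $L^2(\mu)$ with the closed span $\cK$ of the vectors $f(Z)\Om$. Let $P_x$ swap the sites $x$ and $x+1$.

\medskip\noindent\emph{Step 1: $\mu\circ P_x$ is equivalent to $\mu$.}
Work in a large cylinder. The swap acts non-trivially only when the face $f=(x,0)$ is a local extremum of $h$ along its row, say a maximum. Replace $h$ by $\min\{h,\,h(f)-2+d(f,\cdot)\}$, where $d$ is the graph distance between faces. On the row, this performs the swap and nothing else.

The faces $y$ which change are those with $h(y)-h(f)=d(f,y)$, and this set is closed under geodesics to $f$. By Lemma \ref{lem:var} and Chebyshev's inequality, it reaches distance $R$ with probability at most $C\log R/R$. If it does not, both the multiplicity of the map and the ratio of weights are bounded in terms of $R$. Thus $\mu(P_xA)\le C_R\,\mu(A)+C\log R/R$ for cylinder events $A$, and hence for all events. The claim follows.

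\medskip\noindent\emph{Step 2: functions invariant under all swaps are $\mu$-a.s.\ constant.}
Let $F$ be such a function, and assume it is bounded. For every $M$, it is measurable with respect to $(Z_x)_{x\notin\Lambda_M}$ and $\sum_{x\in\Lambda_M}Z_x$. The sum is a height difference, so in a cylinder these variables are determined by the arrows outside $B_{M-2}$.

Let $f$ be a local function of $Z$. By Lemma \ref{lem:circuits}, the Markov property and Proposition \ref{prop:conv}, the covariance of $f$ with any local function $F'$ of these variables is at most
\[
C_f\|F'\|_\infty\big(N^{-\alpha}+(N/M)^\alpha\big).
\]
The same bound then holds for $F$. Letting $M$ and then $N$ tend to infinity shows that $F$ is uncorrelated with every $f$.

\medskip\noindent\emph{Step 3: $P_x\Om\in\cK$.}
Let $r=(\mathrm d(\mu\circ P_x)/\mathrm d\mu)^{1/2}$, and let $f$ be the projection of $P_x\Om$ onto $\cK$. For every event $A$, Cauchy--Schwarz gives
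\[
\Big|\int_Af\dd\mu\Big|\le\|\mathbf 1_A\Om\|\,\|\mathbf 1_AP_x\Om\|=\Big(\mu(A)\int_Ar^2\dd\mu\Big)^{1/2}.
\]
So $|f|\le r$.

Now $H_x$ equals $-\frac12P_x$ plus a diagonal operator. Use the square root of the marginal of $\mu$ on $\Lambda_L$ as a trial vector for $H_{\TT_L}$. It has the same diagonal expectations as $\om$. By Cauchy--Schwarz, it gives each swap inside $\Lambda_L$ an expectation of at least $\int r\dd\mu$. Since $\om$ has the minimal energy density, letting $L\to\infty$ gives $\int r\dd\mu\le\om(P_x)=\int f\dd\mu$. Hence $f=r$. As $\|r\|=1$, we get $P_x\Om=r\Om$.

\medskip\noindent\emph{Step 4: the commutant is trivial.}
The $Z_x$ and $P_x$ generate all local observables invariant under rotations about the third axis. By Step 3, $\cK$ is therefore the whole rotation invariant subspace, and $P_x$ acts on it by $f\mapsto r\cdot f\circ P_x$. The commutant is preserved by the rotations, so it suffices to consider its Fourier components $Q$.

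If $Q$ is rotation invariant, it preserves $\cK$ and commutes with $L^\infty(\mu)$. So it acts on $\cK$ as multiplication by a function, which is invariant under swaps because $Q$ commutes with them. By Step 2, $Q\Om\in\CC\Om$, and so $Q$ is a scalar.

Suppose that $Q\ne0$ has non-zero charge. Then $Q^*Q$, $QQ^*$ and $Q^*UQU^{-1}$ are rotation invariant elements of the commutant, hence scalars. It follows that $Q\Om$ is an eigenvector of $U$ orthogonal to $\Om$, which is impossible. Thus $\om$ is pure.

\section{Polynomial decay of correlations}\label{sec:poly}

In this section we prove \eqref{eq:poly}. Write
\[
g(x)=\om(X_0X_x),\qquad q(x)=\om(Z_0Z_x),\qquad V(m)=\om\big((Z_1+\dots+Z_m)^2\big).
\]
Lemma \ref{lem:order} and \eqref{eq:arm}, applied in the cylinder, give the upper bound $g(x)\le C|x|^{-\alpha}$. Lemma \ref{lem:loops} gives $|q(x)|\le g(x)$. Consecutive sites are joined by a horizontal edge, so two applications of its Part 3 give
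\begin{equation}\label{eq:harnack}
g(x\pm1)\le25\,g(x).
\end{equation}
In particular $g>0$. It remains to bound $|q(n)|$ from below for large odd $n$.

We first use reflection positivity. In $B_n^+$, condition on the heights in column $0$. The two halves are then independent, and are mirror images in law. The reflection sends $Z_x$ to $-Z_{1-x}$. Letting $n\to\infty$, the matrix $(-q(i+j+1))_{i,j\ge0}$ is positive semidefinite. Since $q$ is bounded, $-q(i+1)$ is the $i$-th moment of a positive measure on $[-1,1]$. Thus for odd $n$,
\[
|q(m)|\le\delta:=|q(n)|\qquad\text{for all }m\ge n .
\]

The second difference of $V$ at $m$ is $2q(m)$. So $V(m)+\delta m^2$ is convex for $m\ge n$, and for $n\le N\le M$ we obtain
\[
V(N)\le V(n)+\frac NM\,V(M)+\delta M^2 .
\]
On the other hand $V(m)$ is the variance of a height difference, so Lemma \ref{lem:var} gives
\begin{equation}\label{eq:V}
c_0\log m-C\le V(m)\le C\log m\qquad(m\ge2).
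\end{equation}
Take $N=n^K$ and $M=N^2$. Then $\delta M^2\ge c_0K\log n-C\log n-C$. For $K$ a large constant and $n$ large this is at least $1$, so $|q(n)|\ge n^{-4K}$. This completes the proof of Part 1 of Theorem \ref{thm:main}.

\section{Results for XXZ with $\Delta\in[-1,0]$}\label{sec:time}

We now prove Part 2 of Theorem \ref{thm:main}.

\subsection{Convergence}

Fix an even $n$ and a duration $\beta_0$. Consider any Trotter network with $L>n$ and $\beta>\beta_0$, coloured so that the faces between sites $j$ and $j+1$ are black for even $j$. Let the \emph{window} $\Gamma$ consist of the black faces strictly between the columns $\pm n$ and within time $\beta_0/2$ of the insertion. Up to self-loops, which play no role, $G_\Gamma$ is the black graph of the Trotter network for $\langle\cdot\rangle^{\Psi_n}_{\beta_0,\Lambda_n}$.

Let $x$ be a black face at the time of the insertion. Since $X_jX_{j+1}$ has weight $W=t$ for odd $j$, we have as $\eps\to0$,
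\[
\langle O\rangle_\Gamma\to\langle O\rangle^{\Psi_n}_{\beta_0,\Lambda_n},\qquad
m_\Gamma(x)\to\langle X_{-n+1}\cdots X_x\rangle^{\Psi_n}_{\beta_0,\Lambda_n}.
\]
As $\beta_0\to\infty$, the right-hand sides tend to the expectations in $\varphi_n$. By Lemma \ref{lem:transfer}, these are also the limits of $\langle O\rangle_\Gamma$ and $m_\Gamma(x)$ when $\Gamma$ is the interior of the \emph{isotropic} rectangle $B_{n,M}$ and $M\to\infty$. There Proposition \ref{prop:conv} and \eqref{eq:arm} apply.

Hence, given an even string $O$, a finite set of such faces $x$, and $\delta>0$, we can fix $n$ and $\beta_0$ so that for all small $\eps$,
\begin{equation}\label{eq:window}
|\langle O\rangle_\Gamma-\om(O)|\le\delta,\qquad m_\Gamma(x)\le\delta .
\end{equation}
Now apply Proposition \ref{prop:compare} and let $\eps\to0$. In each of the three families, the expectation of $O$ is within $(C_k+1)\delta$ of $\om(O)$ whenever $L>n$ and $\beta>\beta_0$. Strings which are not even have expectation zero. This proves the convergence on local observables.

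\subsection{Dynamic correlators and mixing}

For dynamic correlators we use Araki's observation \cite{Araki} that in one dimension $A(t)$ converges in norm for every $t$. Here is the proof. Let $A$ be supported on an interval of $\ell$ sites, and expand $A(t)$ in iterated commutators. A term of order $k$ is indexed by a sequence of $k$ bonds, each meeting the arc covered so far. At most $\binom kj2^j(\ell+j)^{k-j}$ sequences enlarge the arc exactly $j$ times. Since $\|H_j\|\le1$, the series is dominated, on every interval or ring, by
\[
\|A\|\sum_{k\ge j\ge0}\frac{(2|t|)^k}{k!}\binom kj2^j(\ell+j)^{k-j}=\|A\|\exp\big(2|t|\ell+4|t|e^{2|t|}\big).
\]
Each term is independent of $L$ for large $L$, so $A(t)$ converges in norm. Convergence of the states on local observables therefore extends to all products $\prod_kA_k(t_k)$. Invariance of $\om$ under $\ZZ\times\RR$ is inherited from $\psi_L$.

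It suffices to prove \eqref{eq:mixing} for strings $A=O_1$ and $B=O_2$. Its left-hand side is a limit of expectations in Trotter networks, with $O_1$ and $\vartheta_xO_2$ inserted a time $t$ apart. Around each insertion fix a window as in \eqref{eq:window}. For $\|(x,t)\|$ large the two windows are disjoint and not adjacent. If both strings are even, \eqref{eq:two} gives the claim.

Otherwise $\om(O_1)\om(O_2)=0$. By Lemmas \ref{lem:loops} and \ref{lem:order}, the correlation is at most a bounded number of terms $\mu_G[u\lr u']$, with $u$ next to $O_1$ and $u'$ outside its window $\Gamma$. By symmetry and Lemma \ref{lem:mono}, each term is at most $2m_\Gamma(u)\le2\delta$. This proves \eqref{eq:mixing}.

\subsection{Slow decay along rays}

Let $g(x,t)=\om(X_0X_x(t))$ for $t\ge0$. By rotation invariance, and since $g\le1$, it suffices to prove that $\sum_nn\,g(nx_0,nt_0)=\infty$ for $t_0\ge0$ and $(x_0,t_0)\ne0$.

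\medskip\noindent\emph{Step 1: $g$ is comparable at nearby points.}
Represent $g(x,t)$ by networks with isotropic rows above and below, and Trotter layers between the two insertions. Part 3 of Lemma \ref{lem:loops} gives $g(x\pm1,t)\le25\,g(x,t)$, as in \eqref{eq:harnack}. Next, $\partial_tg(x,t)$ is a combination of correlations between $X_0$, which is not even, and strings on $\{x-1,x,x+1\}$. By Part 2 of the same lemma, $|\partial_tg(x,t)|\le Cg(x,t)$. So $g>0$, and
\begin{equation}\label{eq:tube}
g(y,s)\le C_R\,g(x,t)\qquad\text{whenever }|y-x|,|s-t|\le R .
\end{equation}

\medskip\noindent\emph{Step 2: the spectral measure.}
Let $H\ge0$ be the GNS Hamiltonian, so that $A(t)\Om=e^{-tH}A\Om$. Let $J=[H_{-1},Z_0]$, which is a multiple of $X_{-1}Y_0-Y_{-1}X_0$. Then $HZ_0\Om=(1-U)J\Om$. Neither $Z_0$ nor the two strings in $J$ are even, so $Z_0\Om$ and $J\Om$ are orthogonal to $\Om$.

Let $\rho$ be the joint spectral measure of $(U,H)$ in the vector $Z_0\Om$, with variables $(u,E)$. By mixing it has no mass at $u=1$, and we set $\mathrm d\nu=|1-u|^{-2}\mathrm d\rho$. The functional calculus gives an isometry from $L^2(\nu)$ into the GNS space, which sends $1-u$ to $Z_0\Om$ and $E$ to $J\Om$.

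We need two facts about $\nu$. First, $V(m)=\int|1-u^m|^2\dd\nu$ is unbounded by \eqref{eq:V}, so $\nu$ has infinite mass. Second, for $F=Z_1+\dots+Z_m$,
\[
\int E\,|1-u^m|^2\dd\nu=\tfrac12\,\om\big([F,[H,F]]\big)\le C,
\]
because only two bonds contribute to the commutator. Averaging over $m$ and using Fatou's lemma gives $\int E\dd\nu<\infty$.

\medskip\noindent\emph{Step 3: the variance along the ray.}
Put $z=u^{x_0}e^{-t_0E}$ and $D(n)=\int\Re(1-z^n)\dd\nu$. By dominated convergence and \eqref{eq:V},
\[
0\le D(n)\le\tfrac12V(n|x_0|)+\int\min(nt_0E,1)\dd\nu=o(n).
\]
The second difference of $D$ at $n$ is $-\Re\int(1-z)^2z^{n-1}\dd\nu$. Now
\[
1-z=(1-u^{x_0})+u^{x_0}\int_0^{t_0}Ee^{-sE}\dd s .
\]
So the isometry sends $1-z$, and likewise $1-\bar z$, to a combination of translates of $Z_0\Om$ and $J\Om$ by bounded distances and bounded non-negative times. The second difference is thus a combination of correlations between strings which are not even, at separations within $O(1)$ of $(nx_0,nt_0)$. By Part 2 of Lemma \ref{lem:loops} and \eqref{eq:tube}, for large $n$ its modulus is at most $Cg(nx_0,nt_0)$.

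Suppose that $\sum_nn\,g(nx_0,nt_0)<\infty$. Then $D$ is within a constant of a linear function. Since $D(n)=o(n)$, it is bounded. By \eqref{eq:mixing} we have $\int z^n\dd\rho\to0$, so $z\ne1$ almost everywhere. Averaging $D(n)$ over $n$ and using Fatou's lemma shows that $\nu$ has finite mass. This contradicts Step 2, and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
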